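\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Global sections over hyperrings with zero-divisors}
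\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A99 (primary), 16Y20 (secondary)}
\keywords{hyperring, hyperring scheme, structure sheaf, associated prime}

\begin{abstract}
Jun proved that a hyperring $R$ without zero-divisors is the hyperring of global sections of $X=\Spec R$. For an arbitrary hyperring, we give necessary and sufficient conditions for $R\simeq\Gamma(X,\OO_X)$, and for $R_f\simeq\OO_X(D(f))$ to hold for all $f$. For torsion-free hyperrings other than rings, the first property holds exactly when the closures of any two associated primes have connected intersection and the closures of any three have a common point. We also settle two open problems: connectedness of $X$ does not imply $R\simeq\Gamma(X,\OO_X)$, and $\OO_X$ need not be a sheaf of hyperrings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperrings, in which a sum of two elements is a set, go back to M.~Krasner. They entered $\mathbb F_1$-geometry through the work of A.~Connes and C.~Consani on the ad\`ele class space \cite{CC}. R.~Procesi Ciampi and R.~Rota \cite{PR} equipped the prime spectrum $X$ of a hyperring $R$ with a structure sheaf $\OO_X$, and J.~Jun \cite{Jun} asked whether $R$ can be recovered from it.

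Jun's main theorem \cite[Theorem 4.23, Proposition 4.31]{Jun} treats hyperdomains, that is, hyperrings without zero-divisors. For these, $\OO_X$ is a sheaf of hyperrings, $\OO_X(D(f))\simeq R_f$, and $\Spec$ is fully faithful. Jun also gave a hyperring with disconnected spectrum which is not recovered. This leaves the following question.

\begin{que}
For which hyperrings is the canonical map $\eta:R\to\Gamma(X,\OO_X)$ an isomorphism?
\end{que}

We call such hyperrings \emph{global}. Following H.~Ribeiro and H.~Mariano \cite{RM}, we call $R$ \emph{geometric} if $R_f\to\OO_X(D(f))$ is an isomorphism for every $f$. Those authors characterized the geometric hyperrings among the von Neumann regular ones, which are reduced and zero-dimensional. They also recall that real reduced multirings are geometric, by work of Dickmann and Petrovich. L.~Hamada \cite{Ham} extended Jun's theorem to a class of bands without zero-divisors. Hamada lists as open two problems that originate in \cite[Remarks 4.20 and 4.25]{Jun}: whether $\OO_X(U)$ is always a hyperring, and whether $R$ is global whenever $X$ is connected. Related questions for blueprints and semirings are studied in \cite{Lor,GKMX}, where the word `global' is used in a similar way.

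The paper is organized as follows. We fix notation in \S2 and prove the algebraic lemmas in \S3. In \S4.1 we answer the question with no hypothesis on $R$. The only obstruction is the failure of patching inside a single set $a+b$.

\begin{thmA}[Theorem \ref{global}, Proposition \ref{dual}]
A hyperring $R$ is global if and only if, for all $a,b\in R$, every global section which is locally given by elements of $a+b$ is given by one element of $a+b$. In this case $\Hom(R',R)=\Hom(\Spec R,\Spec R')$ for every hyperring $R'$.
\end{thmA}

In \S4.2 we determine all geometric hyperrings.

\begin{thmB}[Theorem \ref{geometric}, Corollary \ref{opens}]
A hyperring $R$ is geometric if and only if, for all $a,b,c\in R$, the set
\[
N(a,b,c):=\{f\in R\mid f^nd=0\text{ for some }n\geq1\text{ and some }d\in a+b+c\}
\]
is a hyperideal. If moreover $R$ has finitely many associated primes, for instance if $R$ is Noetherian, then $\OO_X(U)$ is a hyperring for every open set $U$.
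\end{thmB}

In a hyperdomain $N(a,b,c)$ is $\{0\}$ or $R$, and $0$ is the only associated prime. Thus Theorems A and B contain Jun's theorem. In \S4.3 we turn Theorem A into statements about the position of the associated primes in $X$. No finiteness assumption is made.

\begin{thmC}[Theorem \ref{sufficient}, Proposition \ref{optimal}]
If $V(\p_1)\cap\dots\cap V(\p_n)$ is nonempty and connected for all associated primes $\p_1,\dots,\p_n$ of $R$, then $R$ is global. If a commutative algebra over a field violates this condition, then some hyperring with the same spectrum and the same associated primes is not global.
\end{thmC}

We call $R$ \emph{torsion-free} if no nonzero element of a sum $\pm1\pm\dots\pm1$ is a zero-divisor. This class contains all hyperdomains and all hyperrings with $1+1=\{0,1\}$. It also contains all quotients $A/G$ where $A$ is an algebra over a field $k$ and $G\subseteq k^\times$, such as the ad\`ele class space. For this class the answer is purely topological.

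\begin{thmD}[Theorem \ref{topological}]
Let $R$ be a torsion-free hyperring which is not a ring.
\begin{enumerate}
\item $R$ is global if and only if $V(\p)\cap V(\q)$ is connected and meets $V(\rr)$ for all associated primes $\p,\q,\rr$.
\item $R$ is geometric if and only if its associated primes are totally ordered by inclusion.
\end{enumerate}
\end{thmD}

Finally, \S4.4 answers both open problems in the negative. There is a reduced Noetherian hyperring with connected spectrum for which two global sections have an \emph{empty} sum, and there is a hyperring with irreducible spectrum for which $\eta$ is not injective.

\section{Review: Hyperrings and their spectra}

Hyperrings are commutative Krasner hyperrings, as in \cite[\S2]{Jun}. Thus addition is commutative, associative and reversible ($c\in a+b\Leftrightarrow a\in c-b$), we have $0\in a-b$ exactly when $a=b$, and $a(b+c)=ab+ac$ is an \emph{equality} of sets. We allow the zero hyperring as a localization or as sections over the empty set. A homomorphism $\rho$ is \emph{strict} if $\rho(a+b)=\rho(a)+\rho(b)$.

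Let $S\subseteq R$ be multiplicative. The map $R\to S^{-1}R$ is strict by construction. Since $s(a-b)=sa-sb$, we have
\begin{equation}\label{eqloc}
a=b\text{ in }S^{-1}R\iff sd=0\text{ for some }s\in S\text{ and some }d\in a-b.
\end{equation}

We use the following standard facts; see \cite[\S3.3]{Jun} and \cite[Theorem 1.5]{RM}. The hyperideal generated by $f$ and $g$ is $\bigcup_{u,v\in R}(uf+vg)$. A hyperideal disjoint from $S$ lies in a prime disjoint from $S$; in particular $\sqrt I$ is the intersection of the primes containing $I$. The sets $D(f)$ are quasi-compact and form a basis of $X=\Spec R$. By Zorn's lemma, a prime containing $I$ contains a prime minimal over $I$.

Points of $X$ are written $x,y,\p,\q,\rr$, and $a_x$ is the image of $a\in R$ in $R_x$. A section $s\in\OO_X(U)$ is a family $(s_x\in R_x)_{x\in U}$ which is locally given by a fraction. Products are taken pointwise, and
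\[
s+t:=\{r\in\OO_X(U)\mid r_x\in s_x+t_x\text{ for all }x\in U\}.
\]
We do not assume that this set is nonempty. Two sections which agree at $x$ agree near $x$, so the stalk at $x$ is $R_x$. If $\p\subseteq x$, then $s_\p$ is the image of $s_x$. The restriction of $\OO_X$ to $D(f)$ is the structure sheaf of $\Spec R_f$.

Let $\eta=\eta_R:R\to\Gamma(X,\OO_X)$ send $a$ to $(a_x)_x$, and write $as$ for $\eta(a)s$. As localization is strict,
\begin{equation}\label{locally}
s\in\eta(a)+\eta(b)\iff\text{each $x\in X$ has some $c(x)\in a+b$ with $s=\eta(c(x))$ near $x$.}
\end{equation}
In particular $\eta(a+b)\subseteq\eta(a)+\eta(b)$. We call $\eta$ strict if equality holds for all $a,b$.

\begin{dfn}
$R$ is \emph{global} if $\eta$ is bijective and strict, so that $\Gamma(X,\OO_X)$ is a hyperring and $\eta$ is an isomorphism. $R$ is \emph{geometric} if $R_f$ is global for every $f\in R$.
\end{dfn}

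For a ring $A$ and a subgroup $G\subseteq A^\times$, the quotient hyperring $A/G$ of \cite[Proposition 2.6]{CC} has the sums $aG+bG=\{(ga+hb)G\mid g,h\in G\}$. Its spectrum is $\Spec A$ \cite[\S4.3]{Jun}, and its stalk at $x$ is the quotient of $A_x$ by the image of $G$.

\section{Algebraic properties of hyperrings with zero-divisors}

\subsection{Supports and associated primes}

For $a\in R$, the annihilator $\Ann(a)$ is a hyperideal, and we put
\[
\Supp(a):=\{x\in X\mid a_x\neq0\}=V(\Ann(a)).
\]
This set is empty only if $a=0$. An \emph{associated prime} is a prime which is minimal over $\Ann(a)$ for some $a\ne0$; these are the weakly associated primes of Bourbaki. They form a set $\Ass R$ which contains the minimal primes. It follows from the definition that $\Ass R_f=\Ass R\cap D(f)$ and that
\begin{equation}\label{detect}
a_x=0\iff a_\p=0\text{ for all }\p\in\Ass R\text{ with }\p\subseteq x.
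\end{equation}

\begin{lem}\label{minimal}
Let $\p$ be a prime minimal over a hyperideal $J$, and let $x$ be a prime with $\p\not\subseteq x$. Then $uw\in J$ for some $u\notin\p$ and $w\notin x$.
\end{lem}
\begin{proof}
Otherwise some prime containing $J$ is disjoint from the multiplicative set $(R\setminus\p)(R\setminus x)$. It lies in $\p\cap x\subsetneq\p$, contrary to minimality.
\end{proof}

\begin{lem}\label{approx}
For $\p\in\Ass R$, the set $V(\p)$ is the intersection of a downward directed family of supports.
\end{lem}
\begin{proof}
Let $\p$ be minimal over $\Ann(a)$. The sets $\Supp(ua)$ with $u\notin\p$ are downward directed and contain $V(\p)$. By Lemma \ref{minimal}, each $x\notin V(\p)$ lies outside one of them.
\end{proof}

\begin{lem}\label{directed}
Let $Y$ be the intersection of a downward directed family of closed sets $Y_\alpha\subseteq X$.
\begin{enumerate}
\item If $Y$ is empty, then some $Y_\alpha$ is empty.
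\item If $Y=Z_1\sqcup Z_2$ with $Z_i$ closed, then every sufficiently small $Y_\alpha$ is a disjoint union of two closed sets containing $Z_1$ and $Z_2$ respectively.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is quasi-compactness. For the second, write $Z_i=V(I_i)$. No prime contains both $I_1$ and $I_2$, so $1\in f_1+f_2$ with $f_i\in I_i$. The quasi-compact set $D(f_1f_2)$ misses $Y$, hence misses all small $Y_\alpha$. The sets $Y_\alpha\cap V(f_i)$ then give the decomposition.
\end{proof}

The two classical facts in the next lemma keep their usual proofs.

\begin{lem}\label{classical}
\begin{enumerate}
\item A hyperideal $I$ contained in none of the primes $\p_1,\dots,\p_n$ is not contained in their union.
\item If $R$ is Noetherian, then $\Ass R$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that the $\p_i$ are pairwise incomparable. Choose $f_i\in I\setminus\p_i$ lying in all the other $\p_j$. By reversibility, an element of $f_1+\dots+f_n$ lies in no $\p_i$.

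(2) Let $\p$ be minimal over $\Ann(a)$. Among the multiples $b$ of $a$ with $b_\p\ne0$, take one with maximal annihilator. Suppose that $uvb=0$ and $vb\neq0$. For $w\notin\p$ we have $\Ann(wb)=\Ann(b)$, so $wvb\neq0$. Hence $(vb)_\p\ne0$, and $u\in\Ann(vb)=\Ann(b)$. Thus $\Ann(b)$ is a prime between $\Ann(a)$ and $\p$, and so equals $\p$.

If $\Ass R$ is infinite, choose $\p_n=\Ann(b_n)$ successively, each maximal among the associated primes not yet chosen. If $b_n$ lay in the hyperideal generated by $b_1,\dots,b_{n-1}$, then $\p_n$ would contain $\p_1\cap\dots\cap\p_{n-1}$, hence some $\p_i$ with $i<n$. This is impossible, so we obtain a strictly increasing chain of hyperideals.
\end{proof}

\subsection{Gluing over two principal open sets}

Gluing over two open sets is possible in every hyperring, although the result need not be unique.

\begin{lem}\label{glue}
Suppose that $f,g$ generate the unit hyperideal. If $\alpha\in R_f$ and $\beta\in R_g$ have the same image in $R_{fg}$, then some $c\in R$ maps to both $\alpha$ and $\beta$.
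\end{lem}
\begin{proof}
Write $\alpha=a/f^n$ and $\beta=b/g^n$, with $(fg)^mg^na=(fg)^mf^nb$. Replace $a,f,b,g$ by $f^ma,f^{m+n},g^mb,g^{m+n}$. Then $\alpha=a/f$, $\beta=b/g$ and $ga=fb$, and still $1\in uf+vg$ for some $u,v\in R$. We have
\[
a\in ufa+vga=f(ua+vb),\qquad b\in ufb+vgb=g(ua+vb).
\]
So $a=fc_1$ and $b=gc_2$ for some $c_1,c_2$. Since $fgc_1=fgc_2$, there is $d\in c_1-c_2$ with $fgd=0$. Now
\[
c_1\in c_2+d\subseteq(c_2+ufd)+vgd,
\]
so there is $c\in c_2+ufd$ with $c_1\in c+vgd$. Multiplying the first relation by $g$ and the second by $f$ gives $gc=b$ and $fc=a$.
\end{proof}

\subsection{Torsion-free hyperrings}

Let $\Lambda\subseteq R$ be the union of all finite sums $\pm1\pm\dots\pm1$. It contains $0$ and is closed under negation, sums and products. Recall that $R$ is \emph{torsion-free} if every nonzero element of $\Lambda$ is a non-zero-divisor. Such an element remains a non-zero-divisor in every localization.

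If $1-1=\{0\}$, then $R$ is a ring. Indeed, for $c'\in a+b$ we then have $a+b\subseteq a+(c'-a)=\{c'\}$.

Given $a,b\in R$ and $x\in X$, put
\[
L:=\bigcup_{\lambda,\mu\in\Lambda}(\lambda a+\mu b),\qquad W_x:=\{d\in L\mid d_x=0\}.
\]
The set $L$ contains $a+b$ and is closed under subtraction. By \eqref{eqloc} and \eqref{detect}, for $c,c'\in L$ we have
\begin{equation}\label{W}
c_x=c'_x\iff(c-c')\cap W_x\neq\emptyset,\qquad\text{and}\qquad W_x=\bigcap_{\p\in\Ass R,\ \p\subseteq x}W_\p .
\end{equation}
The sets $W_x$ behave like subspaces of a plane.

\begin{lem}\label{plane}
Let $R$ be torsion-free.
\begin{enumerate}
\item If $W_x\neq L$ and $W_x\cap W_y\neq\{0\}$, then $W_x\subseteq W_y$.
\item Suppose that $a_\p\neq0=b_\p$ and $a_\q=0\neq b_\q$ for some primes $\p,\q$. Then $W_x=\{0\}$ for all $x\in V(\p)\cap V(\q)$. If $R$ is not a ring, then $a+b$ has at least two elements.
\end{enumerate}
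\end{lem}
\begin{proof}
(1) Take $0\neq d\in W_x\cap W_y$, say $d\in\lambda a+\mu b$. By symmetry assume $\lambda\neq0$. Let $e\in W_x$, say $e\in\lambda'a+\mu'b$. Then
\[
\lambda e\in\lambda'(d-\mu b)+\lambda\mu'b=\lambda'd+(\lambda\mu'-\lambda'\mu)b,
\]
so $\lambda e\in\lambda'd+\nu b$ for some $\nu\in\Lambda$. Hence $(\nu b)_x=0$. If $\nu\ne0$, then $b_x=0$; as $d_x=0$, also $a_x=0$, and $W_x=L$. So $\nu=0$. Thus $\lambda e=\lambda'd$, and $e_y=0$.

(2) If $d\in\lambda a+\mu b$ and $d_x=0$, localizing at $\p$ and at $\q$ gives $\lambda=0$ and $\mu=0$. Next let $0\neq t\in1-1$, and suppose that $a+b=\{c\}$. Then
\[
ta\in(a-a)+(b-b)=c-c=(1-1)c,
\]
so $ta=t'c$ with $t'\in\Lambda$. At $\q$ this reads $0=(t'b)_\q$. Hence $t'=0$ and $ta=0$, which is impossible.
\end{proof}

\section{Geometric properties of hyperrings with zero-divisors}

\subsection{Global hyperrings}

Over a ring, every global section $s$ satisfies $fs\in R$ for a family of elements $f$ with $X=\bigcup D(f)$. This fails for hyperrings (Example \ref{empty}), so the classical proof of surjectivity is not available. We argue at a minimal prime instead.

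\begin{thm}\label{global}
A hyperring is global if and only if $\eta$ is strict.
\end{thm}
\begin{proof}
Suppose that $\eta$ is strict. If $\eta(a)=\eta(b)$, then $0\in\eta(a)+\eta(-b)=\eta(a-b)$. So some $d\in a-b$ has empty support. Then $d=0$ and $a=b$. Thus $\eta$ is injective.

Let $s\in\Gamma(X,\OO_X)$, and put $J:=\{h\in R\mid hs\in\eta(R)\}$. This set contains $0$ and is stable under multiplication by $R$. If $fs=\eta(a)$, $gs=\eta(b)$ and $h\in f+g$, then $hs\in\eta(a)+\eta(b)=\eta(a+b)$. So $J$ is a hyperideal. We must show that $J=R$.

Suppose not. Let $\p$ be a prime minimal over $J$, and write $s_\p=a/t$ with $t\notin\p$. We claim that
\begin{equation}\label{claim}
\text{for every }x\in X\text{ there is }f\notin\p\text{ with }(fts)_x=(fa)_x .
\end{equation}
If $\p\subseteq x$, write $s_x=b/w$ with $w\notin x$. Then $b/w=a/t$ in $R_\p$, so $ftb=fwa$ for some $f\notin\p$, as required.

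If $\p\not\subseteq x$, Lemma \ref{minimal} gives $u\notin\p$ and $w\notin x$ with $uws=\eta(c)$ for some $c\in R$. Comparing germs at $\p$, we find $v\notin\p$ with $vtc=vuwa$. Therefore $(vuwts)_x=(vuwa)_x$. As $w$ is invertible in $R_x$, we may take $f=vu$. This proves \eqref{claim}.

Each equality in \eqref{claim} holds in a neighborhood of $x$. Cover $X$ by finitely many of these neighborhoods, and let $f\notin\p$ be the product of the corresponding elements. Then $fts=\eta(fa)$, so $ft\in J\subseteq\p$, a contradiction. Hence $\eta$ is surjective. The converse is part of the definition.
\end{proof}

A \emph{morphism} $Y=\Spec H\to X=\Spec R$ consists of a continuous map $\varphi$ and a morphism of sheaves of monoids $\OO_X\to\varphi_*\OO_Y$ whose stalk maps $R_{\varphi(y)}\to H_y$ are local homomorphisms of hyperrings. When both sheaves are sheaves of hyperrings, this is the notion used in \cite{Jun}.

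\begin{pro}\label{dual}
If $H$ is global, then $\Hom(R,H)=\Hom(\Spec H,\Spec R)$ for every hyperring $R$. In particular, $\Spec$ and $\Gamma$ define an anti-equivalence between global hyperrings and their spectra.
\end{pro}
\begin{proof}
A homomorphism $\rho:R\to H$ induces a morphism by $y\mapsto\rho^{-1}(y)$ and $a/t\mapsto\rho(a)/\rho(t)$. Conversely, given a morphism, let $\rho$ be the composite of $\eta_R$, the map on global sections, and $\eta_H^{-1}$. It is a homomorphism, because sums of sections are tested on stalks. The stalk map at $y$ sends $a_{\varphi(y)}$ to $\rho(a)_y$. Since it is local, $\varphi(y)=\rho^{-1}(y)$. Since it is multiplicative, it sends $a/t$ to $\rho(a)/\rho(t)$. So the two constructions are mutually inverse.
\end{proof}

\subsection{Geometric hyperrings}

The set $N(a,b,c)$ of Theorem B consists of those $f$ for which $0\in a+b+c$ holds in $R_f$. It contains $0$, is stable under multiplication by $R$, and contains $f$ whenever it contains a power of $f$. The only issue is therefore whether it is closed under sums. The second step of the following proof is modeled on Quillen's patching argument \cite{Qui}.

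\begin{thm}\label{geometric}
A hyperring $R$ is geometric if and only if $N(a,b,c)$ is a hyperideal for all $a,b,c\in R$.
\end{thm}
\begin{proof}
Let $R$ be geometric, let $f,g\in N(a,b,c)$, and let $h\in f+g$. Since $D(h)\subseteq D(f)\cup D(g)$, we have $-c_x\in a_x+b_x$ for all $x\in D(h)$. As $R_h$ is global, $-c\in a+b$ in $R_h$. Thus $h\in N(a,b,c)$.

Conversely, assume that all these sets are hyperideals, and fix $h\in R$.

\emph{Step 1. If $\alpha,\beta,\gamma\in R_h$ and $\gamma_x\in\alpha_x+\beta_x$ for all $x\in D(h)$, then $\gamma\in\alpha+\beta$.} After clearing denominators we may assume that $\alpha,\beta,\gamma$ come from $a,b,c\in R$. The hypothesis says that $N(a,b,-c)$ lies in no prime $x\in D(h)$. This set is a radical hyperideal, so it contains $h$, which is the assertion.

Taking $\beta=0$ shows that $R_h\to\OO_X(D(h))$ is injective. Step 1 also shows that this map is strict as soon as it is surjective.

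\emph{Step 2. The map is surjective.} Let $s\in\OO_X(D(h))$, and put
\[
I:=\{f\in R\mid s|_{D(fh)}\text{ comes from }R_{fh}\}.
\]
This set contains $0$, is stable under multiplication by $R$, and contains $f$ whenever it contains a power of $f$. It lies in no $x\in D(h)$, because $s$ is a fraction near $x$.

Let $f,g\in I$ and $k\in f+g$. Then $f,g$ generate the unit hyperideal of $R_{kh}$. The section $s$ is represented by elements of $R_{khf}$ and $R_{khg}$, and these have the same image in $R_{khfg}$ by the injectivity in Step 1. By Lemma \ref{glue} they come from one element of $R_{kh}$, which represents $s$ on $D(kh)$. So $k\in I$.

Thus $I$ is a radical hyperideal with $V(I)\cap D(h)=\emptyset$. Hence $h\in I$.
\end{proof}

\begin{cor}\label{opens}
If $R$ is geometric and $\Ass R$ is finite, then $\OO_X(U)$ is a hyperring for every open set $U$.
\end{cor}
\begin{proof}
Let $U=X\setminus V(I)$ be nonempty. By Lemma \ref{classical}, some $f\in I$ avoids all associated primes in $U$. For $D(g)\subseteq U$, the strict map $R_g\to R_{fg}$ is then injective, by \eqref{eqloc} and \eqref{detect}. Hence the restriction $\rho:\OO_X(U)\to\OO_X(D(f))=R_f$ is injective.

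Let $s,t\in\OO_X(U)$ and $w\in\rho(s)+\rho(t)$. For each $D(g)\subseteq U$, the image of $w$ in $R_{fg}$ has a unique preimage in $R_g$, and this preimage lies in $s|_{D(g)}+t|_{D(g)}$. By uniqueness the preimages glue to an element of $s+t$ restricting to $w$. So $\rho$ identifies $\OO_X(U)$, together with its addition, with a subset of $R_f$ which contains $0,1$ and is closed under negation, products and sums. Such a subset is a hyperring.
\end{proof}

For many reduced hyperrings the criterion has a simpler form.

\begin{cor}\label{reduced}
Let $R$ be reduced, and suppose that for each $f\in R$ there is $f'\in R$ such that $ff'=0$ and $f+f'$ contains a non-zero-divisor. Then $R$ is geometric if and only if $a+b$ is a single element whenever $ab=0$.
\end{cor}
\begin{proof}
Let $R$ be geometric, $ab=0$ and $c,c'\in a+b$. At each point one of the germs of $a,b$ vanishes, so $\eta(c)=\eta(c')$. Hence $c=c'$.

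Conversely, let $f,g\in N(a,b,c)$. As $R$ is reduced, $fd_1=gd_2=0$ for some $d_1,d_2\in a+b+c$. By assumption $f+f'=\{w\}$, where $w$ is a non-zero-divisor. Then
\[
f'd_2\in fd_1+f'd_2\subseteq(f+f')a+(f+f')b+(f+f')c=w(a+b+c).
\]
So $f'd_2=wd$ with $d\in a+b+c$. Both $f$ and $g$ annihilate $wd$, hence $d$. Therefore $f+g\subseteq N(a,b,c)$.
\end{proof}

The hypothesis on $R$ holds for von Neumann regular hyperrings, the case treated in \cite{RM}. It also holds for reduced hyperrings with finitely many minimal primes: by Lemma \ref{classical}, one can take $f'$ in exactly those minimal primes which do not contain $f$.

\subsection{Topological criteria}

For $T\subseteq\Ass R$, write $V(T):=\bigcap_{\p\in T}V(\p)$.

\begin{thm}\label{sufficient}
If $V(T)$ is nonempty and connected for every finite nonempty $T\subseteq\Ass R$, then $R$ is global.
\end{thm}
\begin{proof}
By Lemma \ref{directed}, the hypothesis extends to infinite $T$. Fix $x_0\in V(\Ass R)$. Let $s\in\eta(a)+\eta(b)$, and choose elements $c(y)\in a+b$ as in \eqref{locally}. By Theorem \ref{global}, it suffices to show that $s=\eta(c(x_0))$.

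Fix $x\in X$, and let $T$ be the set of associated primes contained in $x$. For $y\in V(T)$ and $d\in R$, \eqref{detect} shows that $d_y=0$ implies $d_x=0$. By \eqref{eqloc}, two elements of $R$ with the same germ at $y$ have the same germ at $x$. It follows that the function $y\mapsto c(y)_x$ is locally constant on $V(T)$. This set is connected and contains $x$ and $x_0$. Hence $s_x=c(x)_x=c(x_0)_x$.
\end{proof}

If only the spectrum and the associated primes are known, this hypothesis cannot be weakened.

\begin{pro}\label{optimal}
Let $A$ be a commutative algebra over a field $k$. Suppose that $Y=V(\p_1)\cap\dots\cap V(\p_n)$ is empty or disconnected for some $\p_1,\dots,\p_n\in\Ass A$. Then there are a hyperring $R$ which is not global and a homeomorphism $\Spec R\simeq\Spec A$ carrying $\Ass R$ onto $\Ass A$.
\end{pro}
\begin{proof}
Put
\[
B:=A\oplus\bigoplus_{i=1}^n(A/\p_i)e_i\quad(e_ie_j=0),\qquad
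G:=\Bigl\{1+\sum\lambda_ie_i\Bigm|\lambda_i\in k,\ \sum\lambda_i=0\Bigr\},
\]
and let $R:=B/G$. Then $X=\Spec R=\Spec A$. The class of $a+\sum m_ie_i$ has support $\Supp(a)\cup\bigcup_{m_i\neq0}V(\p_i)$, so $\Ass R=\Ass A$.

If $x\notin V(\p_i)$, then $1+e_1$ has the same germ at $x$ as $1+e_1-e_i\in G$. Thus the distinct classes of $1$ and $1+e_1$ define the same section on $X\setminus Y$. If $Y$ is empty, $\eta$ is therefore not injective.

Suppose that $Y=Y_1\sqcup Y_2$ with $Y_j$ closed and nonempty. Let $s$ be the section equal to $1$ on $X\setminus Y_2$ and to $1+e_1$ on $X\setminus Y_1$. Suppose that $s$ comes from $a+\sum m_ie_i\in B$. For $y\in Y$, the domain $A/\p_i$ embeds in its localization at $y$. Hence the germ of $s$ at a point of $Y_1$ forces $m_i\in k$ and $\sum m_i=0$, while the germ at a point of $Y_2$ forces $\sum m_i=1$. So $\eta$ is not surjective.
\end{proof}

In the torsion-free case only pairs and triples matter, and the condition becomes necessary.

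\begin{thm}\label{topological}
Let $R$ be a torsion-free hyperring which is not a ring.
\begin{enumerate}
\item $R$ is global if and only if $V(\p)\cap V(\q)$ is connected and meets $V(\rr)$ for all $\p,\q,\rr\in\Ass R$, not necessarily distinct.
\item $R$ is geometric if and only if $\Ass R$ is totally ordered by inclusion. In particular, if $R$ is reduced, it is geometric if and only if it is a hyperdomain.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Sufficiency in (1).} Let $s\in\eta(a)+\eta(b)$, and choose $c(x)\in a+b$ as in \eqref{locally}. We use $L$ and $W_x$ from \S3.3, and may assume $L\neq\{0\}$. Call a pair $(\p,\q)$ of associated primes \emph{good} if $W_\p\cap W_\q=\{0\}$. For such a pair, $W_x=\{0\}$ on $V(\p)\cap V(\q)$. By \eqref{W}, $c(x)$ is locally constant on this set, so it has a single value $c(\p,\q)\in a+b$ there.

Two good pairs with a common member have the same value, since any three of the sets $V(\p)$ meet. Let $(\p,\q)$ and $(\p',\q')$ be any good pairs, labeled so that $W_\p\neq L$. If neither $(\p,\p')$ nor $(\p,\q')$ were good, Lemma \ref{plane}(1) would give $W_\p\subseteq W_{\p'}\cap W_{\q'}=\{0\}$, and both would be good after all. So one of them is good, and $c(\p,\q)=c(\p',\q')$.

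We have $\bigcap_{\q\in\Ass R}W_\q=\{0\}$. Hence some associated prime $\p$ has $W_\p\neq L$, and by Lemma \ref{plane}(1) every such $\p$ belongs to a good pair. Let $c$ be the common value of the good pairs. Localizing from a point of $V(\p)\cap V(\q)$, where $(\p,\q)$ is good, we obtain $s_\p=c_\p$ for every such $\p$.

We now show that $s_x=c_x$ for each $x\in X$. If $W_x=L$, both germs are zero. Otherwise choose an associated prime $\p\subseteq x$ with $W_\p\neq L$. If $(\p,\q)$ is good for some associated prime $\q\subseteq x$, then $c(x)=c$. If not, then $W_\p=W_x$ by Lemma \ref{plane}(1) and \eqref{W}. Since $c(x)_\p=s_\p=c_\p$, another use of \eqref{W} gives $c(x)_x=c_x$. Thus $s=\eta(c)$, and $R$ is global by Theorem \ref{global}.

\emph{Necessity in (1).} Let $R$ be global. For nonzero $a,b\in R$, put $Z:=\Supp(a)\cap\Supp(b)$. All elements of $a+b$ have the same germ at each point outside $Z$. Call $x$ \emph{separating} if it contains primes $\p,\q$ as in Lemma \ref{plane}(2). We make two observations.
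\begin{enumerate}
\item[(i)] $Z$ is nonempty.
\item[(ii)] $Z$ is not a disjoint union of two closed sets, each containing a separating point.
\end{enumerate}
If (i) fails, Lemma \ref{plane}(2) applies to any $\p\in\Supp(a)$ and $\q\in\Supp(b)$. It gives distinct $c_1,c_2\in a+b$, and $\eta(c_1)=\eta(c_2)$, a contradiction.

If (ii) fails, write $Z=Z_1\sqcup Z_2$ with separating points $x_i\in Z_i$, and again take distinct $c_1,c_2\in a+b$. The section equal to $c_1$ on $X\setminus Z_2$ and to $c_2$ on $X\setminus Z_1$ lies in $\eta(a)+\eta(b)$. So it equals $\eta(c)$ for some $c\in a+b$. Since $W_{x_i}=\{0\}$, we obtain $c_1=c=c_2$, a contradiction.

Let $\p,\q,\rr\in\Ass R$. By (i) and Lemmas \ref{approx} and \ref{directed}, the sets $V(\p),V(\q),V(\rr)$ meet pairwise.

Suppose that $V(\p)\cap V(\q)$ is disconnected. Then $\p$ and $\q$ are incomparable, since $V(\p)$ and $V(\q)$ are irreducible. The same two lemmas give $a,b$ with $a_\p\neq0=b_\p$ and $a_\q=0\neq b_\q$, such that $Z$ is a disjoint union of two closed sets, each meeting $V(\p)\cap V(\q)$. This contradicts (ii).

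Suppose that $V(\p)\cap V(\q)\cap V(\rr)=\emptyset$. Choose $u,v,b$ whose supports contain $\p,\q,\rr$ respectively and have no common point. Each of these supports contains only one of the three primes, because $V(\p),V(\q),V(\rr)$ meet pairwise. Take $a\in u+v$. Then $a_\p\neq0$, $a_\q\neq0$, $a_\rr=0$, and
\[
Z=(Z\cap\Supp(u))\sqcup(Z\cap\Supp(v)).
\]
The two parts contain $V(\p)\cap V(\rr)$ and $V(\q)\cap V(\rr)$ respectively, and these nonempty sets consist of separating points. This again contradicts (ii).

\emph{Proof of (2).} Every nonzero $R_f$ is torsion-free and is not a ring, because $R\to R_f$ is strict and nonzero elements of $\Lambda$ remain non-zero-divisors. If $\Ass R$ is totally ordered, so is $\Ass R_f$, and (1) shows that $R_f$ is global.

If $\p,\q\in\Ass R$ are incomparable, take $u\in\p\setminus\q$, $v\in\q\setminus\p$ and $f\in u+v$. Then $D(f)$ contains $\p$ and $\q$ but misses $V(\p)\cap V(\q)$. By (1), $R_f$ is not global.

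Finally, a reduced hyperring with a unique minimal prime is a hyperdomain, and a hyperdomain has $\Ass R=\{0\}$.
\end{proof}

\subsection{Examples}

The first two examples settle the problems mentioned in the introduction.

\begin{eg}\label{empty}
Let
\[
A:=\{(P,Q)\in\QQ[t]^2\mid P(0)=Q(0),\ P(1)=Q(1)\},\qquad R:=A/\QQ^\times .
\]
This hyperring is reduced and Noetherian. Its spectrum is connected: it consists of two lines meeting at two points $x_0,x_1$. Put $w=t(t-1)$. The classes of $(w,w)$ and $(w,-w)$ have the same germs away from $x_0,x_1$. So there is a section $s$ equal to the first on $X\setminus\{x_1\}$ and to the second on $X\setminus\{x_0\}$.

We claim that $s+1=\emptyset$. If $r\in s+1$, its germs at $x_0$ and $x_1$ are represented by
\[
(\alpha w+\beta,\ \alpha w+\beta)\qquad\text{and}\qquad(\alpha'w+\beta',\ -\alpha'w+\beta')
\]
with $\alpha,\beta,\alpha',\beta'\in\QQ^\times$. These germs have the same image in the stalk $\QQ(t)/\QQ^\times$ at each of the two generic points. The first line gives $\alpha/\beta=\alpha'/\beta'$ and the second gives $\alpha/\beta=-\alpha'/\beta'$, a contradiction.

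Thus $\Gamma(X,\OO_X)$ is not a hyperring, and $R$ is not global. Moreover $fs\notin\eta(R)$ for every $f\in A$ not vanishing at $x_0$. Indeed, both components of $f$ are nonzero, and a representative of $fs$ would be a rational multiple of both $f\cdot(w,w)$ and $f\cdot(w,-w)$.
\end{eg}

\begin{eg}
Let $A:=\QQ[t]\oplus\QQ e_0\oplus\QQ e_1$ with $e_ie_j=0$ and $te_i=ie_i$, and let $R:=A/\QQ^\times$. The spectrum is the affine line, so it is irreducible. The supports of $e_0$ and $e_1$ are distinct closed points. Hence the distinct classes of $e_0+e_1$ and $e_0-e_1$ define the same section, and $\eta$ is not injective.
\end{eg}

\begin{eg}
Let $A$ be the coordinate ring of a reduced affine arrangement over $\QQ$, and apply Theorem \ref{topological} to $A/\QQ^\times$. For two intersecting lines, it is global but not geometric. For three lines forming a triangle, it is not global. For the four planes bounding a tetrahedron, it is global, although Theorem \ref{sufficient} does not apply.
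\end{eg}

The finiteness assumption in Corollary \ref{opens} cannot be dropped.

\begin{eg}
For an abelian group $H$ with $|H|\geq4$, the set $H\cup\{0\}$ is a hyperfield with $u+u=\{0,u\}$ and $u+v=H\setminus\{u,v\}$ for distinct $u,v\in H$ \cite[\S3]{CC}. Take an elementary abelian $2$-group with a basis consisting of $\sigma$ and elements $y_\beta$ for $\beta<\omega_1$. For $\alpha<\omega_1$, let $F_\alpha$ be the hyperfield attached to the subgroup generated by $\sigma$ and the $y_\beta$ with $\beta\geq\alpha$. Let $F_{\omega_1}=\{0,1\}$, with $1+1=\{0,1\}$.

Let $R$ consist of the locally constant functions $r$ on the compact ordinal space $[0,\omega_1]$ with $r(\alpha)\in F_\alpha$ for all $\alpha$, with pointwise operations. Elements of $F_\alpha$, and the relations between them, persist on the open neighborhood $[0,\alpha]$ of $\alpha$. So each hyperring axiom for $R$ can be verified on a finite partition into open and closed sets. Every element of $R$ is a unit times the characteristic function of such a set. It follows that $\Spec R=[0,\omega_1]$, that the stalks are the $F_\alpha$, and that $R$ is geometric.

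A locally constant function on $U=[0,\omega_1)$ is eventually constant. A section over $U$ therefore has its eventual value in $\bigcap_{\alpha<\omega_1}F_\alpha=\{0,1,\sigma\}$. None of these elements lies in $1+\sigma$. Hence $1+\sigma$ is empty in $\OO_X(U)$.
\end{eg}

\begin{rmk}
For reduced hyperrings one may take $n=1$ in the definition of $N(a,b,c)$. Theorem \ref{geometric} then extends the first-order characterization of \cite{RM} from von Neumann regular hyperrings to all reduced ones.

No first-order characterization exists in general. The hyperrings $\bigl(\mathbb F_3[u,v]/(uv,u^n,v^n)\bigr)/\{\pm1\}$ have one-point spectra, so they are geometric. Their nonprincipal ultraproduct is torsion-free and is not a ring. In it $u$ and $v$ are not nilpotent and $uv=0$, so it has two distinct minimal primes. By Theorem \ref{topological} it is not geometric.
\end{rmk}

\end{document}
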